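\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,algorithm,enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\V}{\mathbb V}
\newcommand{\Ex}{\mathbf E}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Tab}{\textsc{Table}}

\begin{document}

\title{\bf Optimal Error in Differentially Private Graph Distance Release\\ under $\ell_p$ Neighbors for $p\ge 3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a graph with $n$ nodes, public edges and private nonnegative weights. Fan, Li and Li (2022) showed how to release, with $(\epsilon,\delta)$-differential privacy (DP), a synthetic graph that preserves all pairwise shortest path (APSP) distances up to $\tilde O(n^{1/2})$. Recent work lowered the exponent to $1/3$. These results hide a change of the weights whose $\ell_1$ norm is at most one, and no matching lower bound is known.

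\vspace{0.1in}
\noindent We strengthen the privacy guarantee as far as the exponent $1/3$ permits on the $\ell_p$ scale. For every $1\le p\le\infty$, we give a polynomial time algorithm that hides every change of $\ell_p$ norm at most one and releases a synthetic graph with error $n^{\max\{1/3,\,1-1/p\}+o(1)}/\epsilon$. In particular, error $n^{1/3+o(1)}$ is possible for $\ell_{3/2}$ neighbors, and error $n^{1/2+o(1)}$ for Euclidean neighbors. The main new step lets each distance query occasionally publish shortcuts for stretches of its own route, so that long stretches shared by many queries soon stop affecting the answers.

\vspace{0.1in}
\noindent For every $p\ge3/2$ the bound is optimal up to the factor $n^{o(1)}$, even if only one distance is requested. For $p<3/2$, including $p=1$, the optimal exponent remains open.
\end{abstract}

\section{Introduction}

Differential privacy (DP)~\citep{DMNS06} asks that the output of an algorithm have nearly the same distribution on any two neighboring inputs. The choice of neighbors decides what is protected: the larger the changes that count as neighboring, the stronger the guarantee. This paper studies how large those changes can be when the output is the table of distances of a graph.

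\vspace{0.1in}
\noindent\textbf{Weight private graphs.} In the model of \citet{Sealfon16}, the nodes and edges are public and the weights are private. A road map with travel times inferred from drivers is the usual example. Two weight vectors are neighbors if their $\ell_1$ distance is at most one, so a person who affects many roads is protected only if the effects add up to one unit. We allow $\ell_p$ distance one instead. For $p=3/2$, a person may then change any $k$ weights by $k^{-2/3}$ each, rather than by $1/k$ each.

\subsection{The Problem, and Previous Results}

The task is to release all pairwise shortest path (APSP) distances with a small maximal additive error. \citet{Sealfon16} obtained error $\tilde O(n/\epsilon)$. \citet{FLL22} reduced it to $\tilde O(n^{1/2}/\epsilon)$ under $(\epsilon,\delta)$-DP, by adding shortcuts between sampled nodes and using Laplace noise with a positive mean. \citet{CGK23} reached the same bound independently. Recently, \citet{FLZ26} obtained $n^{1/3+o(1)}/\epsilon$ when neighbors differ on a single edge, and they report that C.~Deng found the same bound. \citet{TE26} obtained $\tilde O(n^{1/3}/\epsilon)$ for $\ell_1$ neighbors. The best lower bound for $\ell_1$ neighbors is $\tilde\Omega(n^{1/4})$~\citep{BDG24}.

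Rescaling turns an $\ell_1$ algorithm into an $\ell_p$ algorithm, but it multiplies the error by $m^{1-1/p}$ on a graph with $m$ edges. Even for sparse graphs this gives $n^{2/3}$ at $p=3/2$ and $n^{5/6}$ at $p=2$. We know of no earlier study of APSP release for $p>1$.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
& Neighbors & Error & Optimal exponent?\\
\midrule
\citet{FLL22}, \citet{CGK23} & $\ell_1$ & $\tilde O(n^{1/2})$ & no\\
\citet{FLZ26} & one edge & $n^{1/3+o(1)}$ & not shown\\
\citet{TE26} & $\ell_1$ & $\tilde O(n^{1/3})$ & not shown\\
This paper & $\ell_{3/2}$ & $n^{1/3+o(1)}$ & yes\\
This paper & $\ell_p$, $3/2\le p\le\infty$ & $n^{1-1/p+o(1)}$ & yes\\
\bottomrule
\end{tabular}
\caption{APSP release on general graphs under $(\epsilon,\delta)$-DP, for fixed $\epsilon$ and inverse polynomial $\delta$.}
\end{table}

\subsection{Our Results and Techniques}

\noindent\textbf{A synthetic graph for $\ell_p$ neighbors.} For every $p$, directed or undirected graph, and unbounded weights, we release a synthetic graph with error $n^{\max\{1/3,\,1-1/p\}+o(1)}/\epsilon$ (Theorem~\ref{thm:main}). As in \citet{FLL22}, the algorithm runs in polynomial time and, with high probability, underestimates no distance. At $p=3/2$ it improves both the error and the privacy guarantee of their main theorem. Compared with the recent $n^{1/3}$ results, it keeps the exponent and enlarges the set of hidden changes. It does not improve their error for $\ell_1$ neighbors.

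The method is as follows. Suppose we want the distances among $b$ nodes, along paths of $h\approx n/b$ edges. We first select hubs, so that each node lies on only about $b$ of the paths still to be measured. This suffices when one edge changes. It fails when a long stretch changes and all $b$ paths through it move together.

We therefore let each query publish a shortcut for a stretch of $\rho$ edges on its route with probability about $(\rho/h)^2$. At this rate the shortcuts cost about as much privacy as the queries themselves. If $k$ edges change, then at most about $kb/\rho$ routes contain $\rho$ of them, because of the hubs. We show that there are also at most about $(k/\rho)^2(h/\rho)^2$ such routes, because later routes take the shortcuts. Together the two counts bound the total squared sensitivity by about $n^{2/3}$ when each change has size $k^{-2/3}$.

\vspace{0.1in}
\noindent\textbf{A matching lower bound.} A single distance on a path already requires error $\Omega(n^{1-1/p}/\epsilon)$ (Theorem~\ref{thm:lower}). So for $p\ge 3/2$, all distances can be released with essentially the worst-case error of one. It also follows that $p=3/2$ is the largest $p$ that allows the exponent $1/3$, and $p=2$ is the largest that allows the exponent $1/2$.

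\subsection{More Related Work}

Several ingredients come from earlier work.
\begin{itemize}
\item \textbf{Hubs.} Privately selecting heavily used edges, recursing on their endpoints, and measuring only the pairs they serve badly is due to \citet{FLZ26}. Separate recursive calls for sources and targets, and sensitivity bounds through flows of limited congestion, are due to \citet{TE26}. Our hub selection adapts these ideas. It repeats the exponential mechanism~\citep{MT07} as in the private set cover algorithm of \citet{GLMRT10}.
\item \textbf{Shortcuts.} When the shortest paths are public, shortcuts with small overlap give error $\tilde O(n^{1/4})$ for sums along them~\citep{DGUW23,ABDGW24}. Here the paths are private, so the shortcuts must be found privately. Recursive random choice of intermediate nodes was used by \citet{KY23} to make shortest path algorithms stable.
\item \textbf{Composition.} Lemma~\ref{lem:comp} is a version of the R\'enyi filter of \citet{FZ21}, used only in the analysis and for one fixed pair of inputs.
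\end{itemize}

\section{Background}

Let $G=(\V,\mathbb E,w)$ be a simple directed graph with $n\ge2$ nodes and weights $w\ge0$. Undirected graphs are treated in the proof of Theorem~\ref{thm:main}. We write $d(u,v)$ for the distance and $d^{[k]}(u,v)$ for the least weight of a walk with at most $k$ edges. For each reachable pair we fix a shortest simple path $P_{uv}$. Algorithms use exact real arithmetic and exact sampling.

Let $\epsilon\in(0,1]$ and $\delta,\gamma\in(0,1/2)$. For a large absolute constant $c_0$, put
\begin{equation}\label{eq:par}
\Lambda=\Big\lceil c_0\ln\frac{n}{\delta\gamma}\Big\rceil,\qquad K=\Big\lceil\Lambda^2e^{\sqrt{\ln n\,\ln\Lambda}}\Big\rceil,\qquad J=\Lambda K,
\end{equation}
and let $D$ be the least integer with $K^D>n^2$. Then $J\le K^2$ and $\Lambda^D\le K^2$. If $\ln(1/(\delta\gamma))=n^{o(1)}$, then $K=n^{o(1)}$. We write $X\lesssim Y$ for $X\le K^{O(1)}Y$ with an absolute exponent.

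We assume $K\le n$ until Theorem~\ref{thm:main}. ``With high probability'' (w.h.p.) means with probability $1-n^{O(1)}e^{-\Lambda}$. We use polynomially many such events, and take $c_0$ so large that all of them hold together with probability at least $1-\min\{\gamma,\delta/10\}$.

\subsection{Differential Privacy (DP)}

\begin{definition}[DP for $\ell_p$ neighbors]
An algorithm $\mathcal A$ is $(\epsilon,\delta)$-DP for $\ell_p$ neighbors if, for all nonnegative $w,w'$ with $\|w-w'\|_p\le1$ and every event $O$,
\[\Pr[\mathcal A(w)\in O]\le e^\epsilon\Pr[\mathcal A(w')\in O]+\delta .\]
\end{definition}

Our algorithm makes a bounded number of random \emph{draws} and outputs a function of their outcomes. Draw $k$ has density proportional to $\exp(-S_k^w(o))$. The score $S_k^w$ may depend on earlier outcomes, and the support does not depend on $w$. Adding Laplace noise $Lap(\mu,\tau)$, with mean $\mu$ and scale $\tau$, is such a draw. For fixed $w,w'$, define the \emph{loss} $\psi_k=S_k^{w'}-S_k^w$. Let $v_k$ be the mean of $\psi_k^2$ under draw $k$ on input $w$, given the earlier outcomes.

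\begin{lemma}[Composition]\label{lem:comp}
Let $\lambda=3\Lambda/\epsilon$. Suppose that on input $w$, with probability at least $1-\beta$, we have $\sup|\psi_k|\le1/\lambda$ for all $k$ and $\sum_kv_k\le1/(2\lambda^2)$. Then the probability of any event under either of $w,w'$ is at most $e^{\epsilon/2}$ times its probability under the other, plus $2\beta+6e^{-\Lambda}$.
\end{lemma}
\begin{proof}
On both inputs, stop the algorithm just before the first draw that would violate one of the two conditions. This decision depends only on earlier outcomes. The likelihood ratio of draw $k$, under $w'$ against $w$, is $Z_k=e^{-\psi_k}/\Ex e^{-\psi_k}$. Jensen's inequality and the bound $e^x\le1+x+x^2$ for $|x|\le1$ give $\Ex Z_k^{\pm\lambda}\le\exp(2\lambda^2v_k)$. So $\prod_kZ_k^{\pm\lambda}e^{-2\lambda^2v_k}$ is a supermartingale under $w$, and the likelihood ratio $Z$ of the stopped run satisfies $\Ex_wZ^{\pm\lambda}\le e$. Hence
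\[\Pr\nolimits_w[Z<e^{-\epsilon/2}]\le e^{1-\lambda\epsilon/2}\le3e^{-\Lambda},\qquad \Pr\nolimits_{w'}[Z>e^{\epsilon/2}]\le e^{1-(\lambda-1)\epsilon/2}\le3e^{-\Lambda}.\]
The stopped runs thus satisfy the claim with additive term $3e^{-\Lambda}$. In particular, an early stop has probability at most $2\beta+3e^{-\Lambda}$ under $w'$. Adding the probability of an early stop finishes the proof.
\end{proof}

\subsection{Basic Probability Facts}

\begin{lemma}\label{lem:facts}
\begin{enumerate}[(a)]
\item A $Lap(\Lambda\tau,\tau)$ variable lies in $[0,2\Lambda\tau]$ with probability $1-e^{-\Lambda}$.
\item Draw $o$ from a finite set $\Omega$ with probability proportional to $e^{-S(o)/\tau}$, and let $F=-\tau\ln\sum_oe^{-S(o)/\tau}$. Then $\min S-\tau\ln|\Omega|\le F\le\min S$ and $\Pr[S(o)>F+\tau x]\le|\Omega|e^{-x}$.
\item Let $Y_1,Y_2,\ldots\in[0,Y]$ be a finite adapted sequence with conditional means $\bar Y_k$. Then w.h.p.\ $\sum Y_k\le2\sum\bar Y_k+\Lambda Y$ and $\sum\bar Y_k\le2\sum Y_k+2\Lambda Y$.
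\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the Laplace tail. For (b), the outcome $o$ has probability $e^{(F-S(o))/\tau}$. For (c), use $e^y\le1+2y$ and $e^{-y}\le1-y/2$ on $[0,1]$. They show that $\exp(\sum(Y_k-2\bar Y_k)/Y)$ and $\exp(\sum(\bar Y_k/2-Y_k)/Y)$ have mean at most one, and Markov's inequality applies.
\end{proof}

\section{Private Synthetic Graph Release for $\ell_p$ Neighbors}

We begin with the objects that the algorithm samples. For a pair $q=(s,t)$ write $d_q=d(s,t)$ and $\gap_q(x)=d(s,x)+d(x,t)-d_q$. Given $\alpha>0$ and an integer $1\le h\le n$, let $r=\lceil h^{3/2}/n^{1/2}\rceil$, and let $I$ be the least positive integer with $rK^I\ge h$. For $1\le i\le I$ define
\[f_i=\alpha K^{i-1-I},\qquad \tau_i=f_i/K^5,\qquad \zeta_i=J\zeta_{i-1}+\Lambda J\tau_i\quad(\zeta_0=0).\]
These are the fee, the noise scale and the tolerance of level $i$. Since $r\le h$ and $K\le n$, we have
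\begin{equation}\label{eq:basic}
I\le D,\qquad rK^I\le Kh,\qquad hr^{-2/3}\le n^{1/3},\qquad \zeta_i\le2\Lambda^iJ\tau_i\le f_i/4 .
\end{equation}

\begin{definition}[Links and routes]
A level-$i$ \emph{link} is a public shortcut. It has two endpoints, an integer size between $1$ and $K$, and a real cost.

A level-$0$ \emph{route} is a simple path with at most $r$ edges, possibly none. Its cost is its weight. For $i\ge1$, a level-$i$ route is a nonempty sequence of \emph{items}, each starting where the previous one ends. An item is a level-$(i-1)$ route, which has size $1$ as an item, or a level-$i$ link. The size $z$ of the route is the total size of its items and must be at most $J$. Its cost is
\[\sum_{\rm items}\big(\cost({\rm item})+f_i\big)+f_iz^2/K .\]
The first sum alone is its \emph{linear cost}. The \emph{parts} of a route are the route itself and all routes nested in it. Its \emph{private paths} are its level-$0$ parts.
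\end{definition}

Let $M_i(u,v)$ be the least cost of a level-$i$ route from $u$ to $v$, using the links published so far.

\begin{definition}[Soft cost and random route]
The \emph{outline} of a level-$i$ route lists its items, recording only the endpoints of those that are routes. Put $F_0=M_0$. For an outline $o$, let $S(o)$ be given by the cost formula, with $F_{i-1}$ in place of the cost of each item that is a route. Put
\[F_i(u,v)=-\tau_i\ln\sum_{o\text{ from }u\text{ to }v}e^{-S(o)/\tau_i}.\]
A \emph{random outline} has probability proportional to $e^{-S(o)/\tau_i}$. A \emph{random route} is obtained by drawing a random outline and filling it in with independent random routes of level $i-1$. At level $0$ it is a fixed route of least cost.
\end{definition}

There will be $n^{O(1)}$ links, so there are at most $e^{\Lambda J/2}$ outlines. Lemma~\ref{lem:facts}(b) and induction give
\begin{equation}\label{eq:soft}
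M_i-\zeta_i\le F_i\le M_i .
\end{equation}
Dynamic programming over the current node and the size computes $F_i$ and samples an outline in polynomial time.

\subsection{Challenges and the New Algorithm}

The algorithm cannot identify the shared stretches from the exact shortest paths, since a tiny change of weights can move those paths. Random routes are more stable. The noise scale grows with the level, so a change far away disturbs only the coarse outline. The fees have two purposes. The fee per item rewards the use of links, and the quadratic fee keeps spare room in every part, so that a link can always be inserted.

Let $\alpha_j=(7\Lambda)^jK^{c_1}n^{1/3}/\epsilon$, where $c_1$ is a large absolute constant. The exponents hidden by $\lesssim$ will not depend on $c_1$. Algorithm~\ref{alg:main} builds the synthetic graph from one distance table, which Algorithm~\ref{alg:table} computes recursively.

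\begin{algorithm}[ht]
\caption{Private synthetic graph for $\ell_p$ neighbors.}\label{alg:main}
\begin{enumerate}[1)]
\item Divide all weights by $\varrho=n^{\max\{0,\,2/3-1/p\}}$.
\item If $p\le2$, let $T$ consist of $\lfloor n^{2/3}\rfloor$ independent uniform nodes. Start $G'$ as a copy of $G$, with independent $Lap(\Lambda\tau,\tau)$ noise added to each weight, where $\tau=6\Lambda/\epsilon$.

If $p>2$, let $T=\V$ and start $G'$ with no edges.
\item Run $\Tab(T,T,D)$. For each finite estimate $\hat d(s,t)$ with $s\ne t$, add an edge $(s,t)$ of that weight to $G'$.
\item Raise negative weights to zero, multiply all weights by $\varrho$, and output $G'$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[p]
\caption{$\Tab(A,B,j)$: estimates $\hat d$ on $A\times B$, where $|A||B|<K^j$.}\label{alg:table}
\vspace{0.05in}
Return at once if $A$ or $B$ is empty. Reversing all edges if necessary, assume $a=|A|\le b=|B|$. Pairs $(s,s)$ get the estimate $0$ and unreachable pairs get $+\infty$. Let $Q$ be the set of the other pairs. Put $\alpha=\alpha_{j-1}$ and $h=\min\{n,\lceil2nK\Lambda/b\rceil\}$.
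\begin{enumerate}[1)]
\item \textbf{Starting points.} Let $B'$ consist of $\lfloor b/K\rfloor$ independent uniform nodes of $\V$. Run $\Tab(A,B',j-1)$.

\item \textbf{Hubs.} Put $\bar d_q=+\infty$ for $q\in Q$, and $L_l=ab/2^l$. For $l=1,2,\ldots$, as long as $2^{l+3}\le a/K$, do the following phase.
\begin{enumerate}[(a)]
\item For $q\in Q$ and $x\in\V$, let
\[\chi_q(x)=\exp\Big(-\frac\Lambda\alpha\Big[\big(\gap_q(x)-(2\Lambda-l)\alpha\big)_++\big(d_q+(4\Lambda+l)\alpha-\bar d_q\big)_+\Big]\Big).\]
\item For $k=1,\ldots,2^{l+3}$, draw $x_k\in\V$ with probability proportional to $\exp(16\Lambda g_k(x)/L_l)$, where
\[g_k(x)=\sum_{q\in Q}\omega_{q,k}\,\chi_q(x),\qquad\omega_{q,k}=\prod_{k'<k}\big(1-\chi_q(x_{k'})\big).\]
\item Let $H$ be the set of nodes drawn in this phase. Run $\Tab(A,H,j-1)$ and $\Tab(H,B,j-1)$. For $q=(s,t)$, replace $\bar d_q$ by the minimum of $\bar d_q$ and the values $\hat d(s,x)+\hat d(x,t)$, $x\in H$.
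\end{enumerate}

\item \textbf{Routes.} Start with no links. Process the pairs $q=(s,t)\in Q$ in any fixed order.
\begin{enumerate}[(a)]
\item Give the option \emph{skip} the score $\bar d_q-6\Lambda\alpha$. Give each $\sigma\in B'\cup\{s\}$ the score $\hat d(s,\sigma)+F_I(\sigma,t)$, using the table of step 1 and $\hat d(s,s)=0$. Draw an option with probability proportional to $\exp(-{\rm score}/\tau_I)$. If it is \emph{skip}, or if all scores are infinite, answer $\bar d_q$ and go to the next pair.

\item Otherwise \emph{visit} $(\sigma,t)$ at level $I$. A visit to $(u,v)$ at level $i$ does the following.
\begin{itemize}
\item Draw a random level-$i$ outline from $u$ to $v$.
\item Give each item a \emph{price}. The price of a link is its cost. The price of a route from $u'$ to $v'$ is $F_{i-1}(u',v')+\zeta_{i-1}+Lap(\Lambda\tau_i,\tau_i)$.
\item For every run of consecutive items of total size at most $K$, create a level-$i$ link. It has the endpoints and the total size of the run, and its cost is the sum of the prices.
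\item Draw $k$ uniformly from $\{1,\ldots,K^2\}$. If $i\ge2$ and the $k$-th item exists and is a route, visit its endpoints at level $i-1$.
\end{itemize}

\item Answer $\hat d(s,\sigma)$ plus the sum of the prices in the level-$I$ outline. Make the new links available to later pairs.
\end{enumerate}
\end{enumerate}
\end{algorithm}

Each recursive call divides the product $|A||B|$ by at least $K$, and no set is larger than $T$. A call has at most $\log_2n$ phases, so there are $O(\Lambda^D)\lesssim1$ calls in all and the running time is polynomial. Let $l^*$ be the number of phases of a call and $L=L_{l^*}$. Then
\begin{equation}\label{eq:hL}
L<16Kb,\qquad bh\lesssim n,\qquad Lh\lesssim n .
\end{equation}

For the analysis, we sample a whole random route $R_q$ from $\sigma$ to $t$ for each pair that is not skipped, and let the visits reveal some of its outlines. This does not change the distribution of the draws. Given $R_q$, each part of level $i\ge1$ is visited with probability
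\begin{equation}\label{eq:visit}
K^{-2(I-i)}=(\tau_i/\tau_I)^2 .
\end{equation}

Call a run of the algorithm \emph{good} if the following conditions hold throughout.
\begin{itemize}
\item In each call, if $q\in Q$ and $P_{st}$ has more than $h$ edges, then one of its last $h$ nodes is in $B'$.
\item Every Laplace variable lies in the interval of Lemma~\ref{lem:facts}(a).
\item Every hub satisfies $g_k(x_k)\ge\max_xg_k(x)-L_l/16$.
\item Every option drawn in step 3(a) has score within $\Lambda\tau_I$ of the least score.
\item Every level-$i$ outline in every $R_q$ satisfies $S(o)\le F_i+\Lambda J\tau_i$.
\end{itemize}
The run is good w.h.p. Indeed, if $h<n$ then $\lfloor b/K\rfloor\ge b/(2K)$, so $B'$ misses $h$ given nodes with probability at most $e^{-\Lambda}$. The other conditions follow from Lemma~\ref{lem:facts}(a) and (b). In a good run, induction on $i$ and \eqref{eq:soft} show that every level-$i$ part $\nu$ of $R_q$, with endpoints $u,v$, satisfies
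\begin{equation}\label{eq:near}
\cost(\nu)\le F_i(u,v)+\zeta_i\le M_i(u,v)+\zeta_i .
\end{equation}

Say that $q$ is \emph{$l$-open} if $\bar d_q\ge d_q+(4\Lambda+l)\alpha$, and that $x$ is \emph{$l$-near} $q$ if $\gap_q(x)\le(2\Lambda-l)\alpha$. In phase $l$, we have $\chi_q(x)=1$ when both conditions hold. If $\chi_q(x)\ge e^{-\Lambda}$, then both hold with $l-1$ in place of $l$.

\begin{lemma}\label{lem:good}
In a good run, every call $\Tab(A,B,j)$ has the following properties.
\begin{enumerate}[(a)]
\item After phase $l$, each node is $l$-near at most $L_l$ of the $l$-open pairs. This includes $l=0$.
\item A level-$i$ link of size $z$ from $u$ to $v$ costs at least $d^{[zrJ^{i-1}]}(u,v)$. The same lower bound holds for the sum of the item costs of a level-$i$ route of size $z$. The price of a route item is at least the least cost $M_{i-1}$ between its endpoints, and the prices in one outline exceed these least costs by at most $f_i$ in total.
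\item If $q$ is not skipped, then $\hat d(s,\sigma)+\cost(R_q)\le d_q+\Lambda\alpha$. Each node lies on private paths of at most $L$ of the routes $R_q$.
\item Every answer lies in $[d_q,d_q+\alpha_j]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$, so the recursive calls overestimate by an amount in $[0,\alpha]$. In particular $\bar d_q\ge d_q$ at all times.

(a) The case $l=0$ is trivial. In phase $l$, the sum $\sum_kg_k(x_k)$ telescopes and is at most $ab$. So some $k$ has $g_k(x_k)\le L_l/8$, and then $g_k(y)\le L_l/2$ for every $y$. Let $\omega_q=\prod_k(1-\chi_q(x_k))$. For each $y$, at most $L_l$ pairs have both $\chi_q(y)=1$ and $\omega_q\ge1/2$. If $\omega_q<1/2$, then some hub has $\chi_q(x_k)\ge1/(2n)\ge e^{-\Lambda}$, and so its gap is at most $2\Lambda\alpha$. The update gives $\bar d_q\le d_q+(2\Lambda+2)\alpha$, so $q$ is not $l$-open afterwards. Finally, a pair that is $l$-open afterwards was $l$-open before, and so had $\chi_q(y)=1$ for every $l$-near $y$.

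(b) By \eqref{eq:soft}, a price exceeds $M_{i-1}$ by an amount in $[0,\zeta_{i-1}+2\Lambda\tau_i]$. Over at most $J$ items, this totals at most $2\zeta_i\le f_i$. The lower bounds follow by induction on time and level, since fees are nonnegative and walks can be concatenated.

(c), (d) Some $\sigma^*\in B'\cup\{s\}$ lies on $P_{st}$, at most $h\le rK^I$ edges before $t$. Cut the rest of the path into at most $K^I$ level-$0$ routes and group them $K$ at a time at each level. Level $i$ then has at most $K^{I-i}$ parts, each paying at most $2Kf_i$ in fees, for a total of $2\alpha$ per level. So $\sigma^*$ has score at most $d_q+(2I+1)\alpha$. Note that $\Lambda\tau_I+\zeta_I+f_I\le\alpha$ and $2I+2\le\Lambda$.

If $q$ is skipped, it follows that $\bar d_q\le d_q+7\Lambda\alpha=d_q+\alpha_j$. Otherwise \eqref{eq:near} gives the inequality in (c), and by (b) the answer lies in $[d_q,d_q+\Lambda\alpha]$. In this case the score of $\sigma$ is at least $d_q-\zeta_I$ and at most $\bar d_q-6\Lambda\alpha+\Lambda\tau_I$. Hence $\bar d_q\ge d_q+5\Lambda\alpha$, and $q$ is $l^*$-open. A node $y$ on a private path of $R_q$ satisfies $d(s,y)+d(y,t)\le\hat d(s,\sigma)+\cost(R_q)$ by (b), so it is $l^*$-near $q$. Now apply (a).
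\end{proof}

\subsection{Privacy Analysis}

We work within one call and first show that few routes can share many private edges. We use the following way of cutting routes in a good run. If $x$ lies on a private path of a level-$i$ route $R$ with $i<I$, then $R$ can be cut at $x$ into two level-$i$ routes. Each costs at most $\cost(R)$, and together they cost at most $\cost(R)+f_{i+1}$. Indeed, at each level $1\le i'\le i$ the cut adds one item and replaces $z^2$ by $z_1^2+z_2^2\le z^2+1$, where $z_1+z_2=z+1$. The extra cost is at most $\sum_{i'\le i}2f_{i'}\le f_{i+1}$.

\begin{lemma}\label{lem:shape}
In a good run, every part of $R_q$ of level at least $1$ has size at most $J/2$. Every edge occurs at most $2^I$ times on the private paths of $R_q$.
\end{lemma}
\begin{proof}
For the top part, Lemma~\ref{lem:good}(b) and (c) give $f_Iz^2/K\le\Lambda\alpha$, so $z\le\sqrt\Lambda K\le J/2$. Now suppose a level-$i$ part has size $z>J/2$, while its parent has size at most $J/2$. Items have size at most $K\le z/4$, so we can split the part between two items into two routes of size at least $z/4$ each. This saves at least $f_iz^2/(8K)\ge\Lambda^2f_{i+1}/32$. The parent gains one item, which costs at most $(\Lambda+2)f_{i+1}$. The net saving exceeds $\zeta_{i+1}$, contradicting \eqref{eq:near} for the parent.

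Next suppose a node $x$ lies on private paths of three items of one level-$i$ part. Cut the first and the last of these items at $x$ and delete everything between the cuts. A whole item disappears, which saves at least $f_i>\zeta_i$ and again contradicts \eqref{eq:near}. So an edge occurs in at most two items of each part, and the private paths themselves are simple.
\end{proof}

For $z\le K$, let $\Gamma_{i,z}(x,y)$ be the least linear cost of a level-$i$ route of size at most $z$ from $x$ to $y$. It can only decrease as links are published.

\begin{lemma}[Progress]\label{lem:progress}
The following hold in a good run.
\begin{enumerate}[(a)]
\item Each $\Gamma_{i,z}(x,y)$ drops by $f_i$ or more at most $K^{O(1)}$ times.
\item Suppose a visited level-$i$ part $\nu$ of $R_q$ has a run of at least $3\Lambda$ items, of total size $z\le K$. Let $x$ lie on a private path of the first item of the run, and $y$ on a private path of the last. Then $\Gamma_{i,z}(x,y)$ drops by at least $f_i$ when $q$ is processed.
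\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:good}(b), $\Gamma_{i,z}(x,y)\ge d^{[zrJ^{i-1}]}(x,y)$ at all times. If this distance is finite, a simple path attaining it can be arranged as a route of size at most $z$ without links. This route has at most $J^{i-i'}$ parts of level $i'$, each paying at most $2\Lambda Jf_{i'}$ in fees. The fees total at most $2\Lambda Jf_i\sum_{i'\le i}\Lambda^{i-i'}\lesssim f_i$, which bounds the total drop.

(b) Cut the first item of the run at $x$ and the last at $y$. Counting the two new items, this raises the linear cost of $\nu$ by at most $4f_i$. The items between $x$ and $y$ form a route $R'$ of size $z$. Let $\kappa$ be its linear cost.

Replace $R'$ inside $\nu$ by a route attaining the old value $\Gamma=\Gamma_{i,z}(x,y)$. The size of $\nu$ grows by at most $2$ in all. By Lemma~\ref{lem:shape} the result is a valid route, and its quadratic fee grows by at most $(2\Lambda+1)f_i$. So \eqref{eq:near} gives
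\[\kappa\le\Gamma+(2\Lambda+6)f_i .\]
The visit creates a link for the interior items of the run, of which there are at least $3\Lambda-2$. Using this link in $R'$ keeps the size $z$ and saves at least $3\Lambda-3$ fees. By Lemma~\ref{lem:good}(b), the link costs at most $f_i$ more than the items it replaces. The new linear cost is at most $\kappa-(3\Lambda-4)f_i\le\Gamma-f_i$.
\end{proof}

\begin{lemma}[Few routes share many edges]\label{lem:count}
Fix a set $U$ of at most $k$ edges. Let $\mu_q$ be the number of distinct edges of $U$ on private paths of $R_q$, with $\mu_q=0$ if $q$ is skipped. Put $\rho_0=r(6\Lambda^2)^I$, so that $\rho_0\lesssim r$. Then w.h.p.
\[\sum_q\mu_q\le kL\qquad\text{and}\qquad\sum_{q:\,\mu_q>\rho_0}\mu_q^2\lesssim k^{4/3}n^{2/3}.\]
\end{lemma}
\begin{proof}
The first bound follows from Lemma~\ref{lem:good}(c). For the second, define $\mu(\nu)$ in the same way for each part $\nu$. Call an item of $\nu$ \emph{heavy} if it is a route with $\mu({\rm item})\ge\mu(\nu)/(2J)$. The counts of the heavy items sum to at least $\mu(\nu)/2$.

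Let $\mu_q>\rho_0$. We descend from $\nu=R_q$ as follows. Lay out the items of $\nu$ on the positions $1,\ldots,J$ according to their sizes, and divide the positions into $\Lambda$ blocks of length $K$. If some block contains at least $3\Lambda$ heavy items, stop. Otherwise there are fewer than $3\Lambda^2$ heavy items, and we move to one whose count is at least $\mu(\nu)/(6\Lambda^2)$. A private path has at most $r$ edges, so the descent stops at a part $\nu_q$ of some level $i\ge1$, with $\mu(\nu_q)\gtrsim\mu_q$.

Since $\mu(\nu_q)\le rJ^i$, we have $K^i\gtrsim\mu_q/r$. By \eqref{eq:basic} and \eqref{eq:visit}, the part $\nu_q$ is visited with probability $\gtrsim(\mu_q/h)^2$, given the past and $R_q$. Call such a visit a \emph{success}.

Consider the potentials $\Gamma_{i,z}({\rm tail}(e),{\rm tail}(e'))$, indexed by $e,e'\in U$, $i\le I$ and $z\le K$. In a good run they drop by $f_i$ or more $\lesssim k^2$ times in total, by Lemma~\ref{lem:progress}(a). At a success, apply Lemma~\ref{lem:progress}(b) to the run from the first to the last heavy item of the block. Any $e\in U$ in the first item and any $e'\in U$ in the last item will do, so $\gtrsim\mu_q^2$ potentials drop.

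For a power of two $\rho\le k$, let $N_\rho$ count the pairs with $\mu_q>\rho_0$ and $\rho\le\mu_q<2\rho$. These pairs have $\lesssim k^2/\rho^2$ successes. By Lemma~\ref{lem:facts}(c), w.h.p.\ $N_\rho(\rho/h)^2\lesssim k^2/\rho^2$. The first bound gives $N_\rho\,\rho\le kL$. Therefore, by \eqref{eq:hL},
\[N_\rho\,\rho^2\lesssim\Big(\frac{k^2h^2}{\rho^2}\Big)^{1/3}(kL\rho)^{2/3}=k^{4/3}(Lh)^{2/3}\lesssim k^{4/3}n^{2/3}.\]
Summing over $\rho$ proves the lemma.
\end{proof}

Now fix scaled weights $w$ and $w'=w+\Delta$ with $\Delta\ge0$. Let $\Delta_{(k)}$ be the $k$-th largest entry of $\Delta$, or zero if there are fewer than $k$ edges. Put $N=n^{2/3}$ if $p\le2$ and $N=n$ otherwise, so that $b\le N$ in every call. We assume that
\begin{equation}\label{eq:adm}
\Delta_{(k)}\le k^{-2/3}\quad\text{and}\quad k\,\Delta_{(k)}^2\le n^{2/3}/N\qquad\text{for all }k\le n .
\end{equation}
Write $\Delta(P)$ for the sum of $\Delta$ along a path. Write $\Delta(R)$ for its sum over the private paths of a route, with multiplicity. A simple path with at most $k$ edges has $\Delta(P)\le3k^{1/3}$. Below, the algorithm runs on $w$, and primes denote quantities computed from $w'$ with the same earlier outcomes.

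\begin{lemma}\label{lem:hubs}
W.h.p., the draws of step 2(b) satisfy $\sup|\psi_k|\lesssim n^{1/3}/\alpha$ and $\sum_kv_k\lesssim n^{2/3}/\alpha^2$.
\end{lemma}
\begin{proof}
Consider phase $l$, and assume that Lemma~\ref{lem:good}(a) holds for $l-1$. Each distance $d(u,v)$ grows by at most $\Delta(P_{uv})$. So, whenever $\gap_q(x)$ is finite,
\[|\ln\chi'_q(x)-\ln\chi_q(x)|\le\xi_q(x):=\frac\Lambda\alpha\big(\Delta(P_{sx})+\Delta(P_{xt})+2\Delta(P_{st})\big)\le\frac{12\Lambda n^{1/3}}\alpha\le1 .\]
Hence $|\chi'_q(x)-\chi_q(x)|\le2\chi_q(x)\xi_q(x)$. When the gap is infinite, both values of $\chi$ are zero and we put $\xi_q(x)=0$.

Take any sequence $x_1,x_2,\ldots$ of at most $n$ nodes. The numbers $\omega_{q,k}\chi_q(x_k)$ give the law of the first success in independent trials with success probabilities $\chi_q(x_k)$. Couple the trials for $w$ and $w'$ through common uniform variables. The first successes then differ with probability at most $\sum_k\omega_{q,k}|\chi'_q(x_k)-\chi_q(x_k)|$. It follows that
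\begin{equation}\label{eq:gain}
\sum_k|g'_k(x_k)-g_k(x_k)|\le4\sum_{q,k}\omega_{q,k}\,\chi_q(x_k)\,\xi_q(x_k).
\end{equation}

The terms with $\chi_q(x_k)<e^{-\Lambda}$ contribute at most $\Lambda n^{1/3}/\alpha$. For each other term, send flow $\omega_{q,k}\chi_q(x_k)$ along $P_{sx_k}$ and $P_{x_kt}$, and twice along $P_{st}$. The pair $q$ is $(l-1)$-open, and all nodes on these paths are $(l-1)$-near $q$. Also $\sum_k\omega_{q,k}\chi_q(x_k)\le1$. So at most $4L_{l-1}=8L_l$ units of flow leave any node. Each edge thus carries at most $8L_l$, and all edges together carry at most $8nL_l$. The sum of $\Delta$ weighted by this flow is at most $8L_l\sum_{k\le n}\Delta_{(k)}\le24L_ln^{1/3}$.

The right side of \eqref{eq:gain} is therefore $O(\Lambda L_ln^{1/3}/\alpha)$. So $\sum_k|\psi_k(x_k)|\le Y$ for every sequence, where $Y=O(\Lambda^2n^{1/3}/\alpha)$. This gives $\sup|\psi_k|\le Y$ and $\sum_k\psi_k(x_k)^2\le Y^2$. By Lemma~\ref{lem:facts}(c), $\sum_kv_k\lesssim Y^2$ w.h.p. There are at most $\Lambda$ phases.
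\end{proof}

\begin{lemma}\label{lem:routes}
W.h.p., the draws of step 3 satisfy $\sup|\psi_k|\lesssim n^{1/3}/\alpha$ and $\sum_kv_k\lesssim n^{2/3}/\alpha^2$.
\end{lemma}
\begin{proof}
\emph{Single draws.} Let $R$ be a random level-$i$ route from $u$ to $v$ under $w$. Then
\begin{equation}\label{eq:jensen}
0\le F'_i(u,v)-F_i(u,v)\le\Ex\,\Delta(R).
\end{equation}
This is clear for $i=0$. For $i\ge1$, the difference equals $-\tau_i\ln\Ex\,e^{-(S'(o)-S(o))/\tau_i}$ for a random outline $o$. By Jensen's inequality it lies between $0$ and $\Ex[S'(o)-S(o)]$, and induction applies.

Every level-$i$ route has $\Delta(R)\le3r^{1/3}J^i$. By \eqref{eq:basic},
\begin{equation}\label{eq:single}
\Delta(R)/\tau_i\lesssim hr^{-2/3}/\alpha\le n^{1/3}/\alpha .
\end{equation}
Together, \eqref{eq:jensen} and \eqref{eq:single} bound the loss of every option, outline and price.

\emph{Reduction to the routes.} Let $V_q$ be the sum of the $v_k$ over the draws for $q$, and put $\Delta(R_q)=0$ if $q$ is skipped. Condition on everything before $q$. By \eqref{eq:jensen} and Jensen's inequality, step 3(a) contributes at most $\Ex\,\Delta(R_q)^2/\tau_I^2$ to $\Ex V_q$. At a visit to a level-$i$ part $\nu$, the outline contributes at most the conditional mean of $\Delta(\nu)^2/\tau_i^2$. So do all the prices together, because a sum of squares of nonnegative numbers is at most the square of their sum. The level-$i$ parts satisfy $\sum_\nu\Delta(\nu)^2\le\Delta(R_q)^2$. Hence \eqref{eq:visit} gives
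\[\Ex V_q\le(2I+1)\,\Ex\,\Delta(R_q)^2/\tau_I^2 .\]
By \eqref{eq:single}, both $V_q$ and $\Delta(R_q)^2/\tau_I^2$ are always $\lesssim n^{2/3}/\alpha^2$. We apply Lemma~\ref{lem:facts}(c) to each of these two sequences. Since $\tau_I=\alpha/K^6$, we obtain w.h.p.
\[\sum_qV_q\lesssim\frac1{\alpha^2}\Big(n^{2/3}+\sum_q\Delta(R_q)^2\Big).\]

\emph{Summing over the routes.} It remains to show $\sum_q\Delta(R_q)^2\lesssim n^{2/3}$. For each power of two $k\le n$, let $U_k$ consist of the edges whose entries of $\Delta$ have ranks $k,\ldots,2k-1$. There are $O(\log n)$ such classes, and one further class of remaining edges. By the Cauchy--Schwarz inequality we may treat each class separately.

The remaining edges have entries at most $n^{-2/3}$. There are at most $b^2$ routes, each with at most $rJ^I\lesssim h$ edges on its private paths. So this class contributes $\lesssim b^2h^2n^{-4/3}\lesssim n^{2/3}$.

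By Lemma~\ref{lem:shape} and $2^I\lesssim1$, the class $U_k$ contributes $\lesssim\Delta_{(k)}^2\sum_q\mu_q^2$, with $\mu_q$ as in Lemma~\ref{lem:count}. By that lemma and \eqref{eq:adm}, the pairs with $\mu_q>\rho_0$ contribute $\lesssim n^{2/3}$. The other pairs contribute
\[\lesssim\Delta_{(k)}^2\,kL\min\{k,\rho_0\}.\]
If $r=1$, this is $\lesssim Ln^{2/3}/N\lesssim n^{2/3}$, by \eqref{eq:adm} and $L\lesssim b\le N$. If $r\ge2$, then $r\le2h^{3/2}/n^{1/2}$. Using $\min\{k,\rho_0\}\le k^{1/3}\rho_0^{2/3}$, the expression is at most $L\rho_0^{2/3}\lesssim Lh/n^{1/3}\lesssim n^{2/3}$.
\end{proof}

\begin{lemma}\label{lem:dp}
Algorithm~\ref{alg:main} is $(\epsilon,\delta)$-DP for $\ell_p$ neighbors.
\end{lemma}
\begin{proof}
First take neighbors that differ by a nonnegative vector, and let $\Delta$ be this vector after scaling. Then $\Delta_{(k)}\le k^{-1/p}/\varrho\le k^{-2/3}$ for $k\le n$. If $p\le2$, then $k\Delta_{(k)}^2\le\|\Delta\|_2^2\le1$. If $p>2$, then $k\Delta_{(k)}^2\le k^{1-2/p}n^{2/p-4/3}\le n^{-1/3}$ for $k\le n$. So \eqref{eq:adm} holds in both cases.

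When $p\le2$, the edge noise has scale $2\lambda$, with $\lambda$ as in Lemma~\ref{lem:comp}. Its losses are at most $1/(2\lambda)$, and its $v_k$ sum to at most $\|\Delta\|_2^2/(4\lambda^2)\le1/(4\lambda^2)$. Draws that do not use the weights have zero loss. There are $\lesssim1$ calls to $\Tab$, each with $\alpha\ge K^{c_1}n^{1/3}/\epsilon$. By Lemmas~\ref{lem:hubs} and~\ref{lem:routes}, w.h.p.\ their losses are $\lesssim\epsilon K^{-c_1}$ and their $v_k$ sum to $\lesssim\epsilon^2K^{-2c_1}$. For large $c_1$, Lemma~\ref{lem:comp} therefore applies with $\beta=\delta/10$.

For arbitrary neighbors, compare each of them with their coordinatewise minimum. This gives the factor $e^\epsilon$ and the additive term $3(2\beta+6e^{-\Lambda})\le\delta$.
\end{proof}

\subsection{Bound on the Approximation Error}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$, $\epsilon\in(0,1]$ and $\delta,\gamma\in(0,1/2)$, and let $K$ be as in \eqref{eq:par}. There is a polynomial time algorithm, $(\epsilon,\delta)$-DP for $\ell_p$ neighbors, with the following guarantee. For every directed or undirected graph with $n$ nodes and nonnegative weights, it outputs a weighted graph $G'$ on the same nodes. With probability at least $1-\gamma$, all pairs $u,v$ satisfy
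\[d(u,v)\le d_{G'}(u,v)\le d(u,v)+K^{O(1)}\,\frac{n^{\max\{1/3,\;1-1/p\}}}{\epsilon}.\]
The factor $K^{O(1)}$ is $n^{o(1)}$ whenever $\ln(1/(\delta\gamma))=n^{o(1)}$.
\end{theorem}
\begin{proof}
If $K>n$, add $Lap(\Lambda n^2/\epsilon,\,n^2/\epsilon)$ noise to every weight and raise negative weights to zero. This is $\epsilon$-DP because $\|w-w'\|_1\le n^2$, and the error is at most $2\Lambda n^3/\epsilon\le K^{O(1)}/\epsilon$.

Otherwise run Algorithm~\ref{alg:main}, which is private by Lemma~\ref{lem:dp}. We measure errors in the scaled weights. In a good run, each edge of $G'$ weighs at least the distance between its endpoints, so no distance is underestimated. By Lemma~\ref{lem:good}(d), each table entry has error at most $\alpha_D\le K^{c_1+4}n^{1/3}/\epsilon$. This settles the case $p>2$.

Let $p\le2$. W.h.p., on every path $P_{uv}$, any $\lceil2\Lambda n^{1/3}\rceil$ consecutive nodes include a node of $T$. Replace the portion of $P_{uv}$ between its first and last nodes in $T$, if there is one, by the corresponding table edge. Then $O(\Lambda n^{1/3})$ noisy edges remain, each with error at most $12\Lambda^2/\epsilon$. So the error is again $K^{O(1)}n^{1/3}/\epsilon$. Multiplying by $\varrho$ gives the stated bound.

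For an undirected graph, replace each edge by two opposite edges. This at most doubles the $\ell_p$ distance between inputs, so we use $2\varrho$ in place of $\varrho$. Forgetting the directions in $G'$ then preserves both inequalities, because $d$ is symmetric.
\end{proof}

\noindent\textbf{Comments.} The theorem also improves group privacy in the usual model. A person who changes $g$ weights by at most one each makes a change of $\ell_{3/2}$ norm at most $g^{2/3}$. Rescaling our algorithm hides this person with error $g^{2/3}n^{1/3+o(1)}/\epsilon$. Rescaling the $\ell_1$ algorithm of \citet{TE26} gives $\tilde O(g\,n^{1/3}/\epsilon)$.

\section{Optimality for $p\ge3/2$}

The lower bound is the standard group privacy argument for a single query.

\begin{theorem}\label{thm:lower}
Let $1\le p\le\infty$, $\epsilon\in(0,1]$ and $\delta\le\epsilon/20$, and let $G$ be a path with $n\ge2$ nodes. No algorithm that is $(\epsilon,\delta)$-DP for $\ell_p$ neighbors estimates the distance between the ends of $G$ with error less than $(n-1)^{1-1/p}/(4\epsilon)$, with probability at least $9/10$, on every input.
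\end{theorem}
\begin{proof}
Put $g=\lfloor1/\epsilon\rfloor\ge1/(2\epsilon)$. Let $w=0$, and let $w'$ give every edge the weight $g(n-1)^{-1/p}$. These inputs are joined by a chain of $g$ neighboring steps, and their end-to-end distances are $0$ and $g(n-1)^{1-1/p}$. Let $O$ be the event that the estimate is less than half of the latter. The assumed accuracy gives $\Pr_w[O]\ge9/10$ and $\Pr_{w'}[O]\le1/10$. Privacy along the chain gives $\Pr_w[O]\le e^{g\epsilon}(\Pr_{w'}[O]+g\delta)\le0.15e<9/10$, a contradiction.
\end{proof}

\noindent\textbf{Comments.} Let $\delta\le\epsilon/20$ and $\gamma\le1/10$, with $\ln(1/(\delta\gamma))=n^{o(1)}$. By Theorems~\ref{thm:main} and~\ref{thm:lower}, the optimal worst-case error of APSP release is then $n^{1-1/p\pm o(1)}/\epsilon$ for every $p\in[3/2,\infty]$.

\section{Conclusion}

We determined the exponent of the error of private APSP release for all $\ell_p$ neighbors with $p\ge3/2$. In this range a polynomial time algorithm releases a whole synthetic graph with essentially the worst-case error of one distance. In particular, the exponent $1/3$ holds for $\ell_{3/2}$ neighbors, where it cannot be improved.

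We did not settle the range $1\le p<3/2$. There our upper bound is $n^{1/3+o(1)}$. The lower bound is $\tilde\Omega(n^{\max\{1/4,\,1-1/p\}})$, from Theorem~\ref{thm:lower} and \citet{BDG24}. The natural conjecture is that this lower bound is tight for every $p$. Our results show that any method that goes below the exponent $1/3$ must use a property of the neighbor relation that fails for $\ell_{3/2}$.

\end{document}
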